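\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Half-wave maps in $n=4$ dimensions]{A first order proof of small data global regularity for half-wave maps in $n=4$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiesenhofer and Krieger that half-wave maps from $\R^{4+1}$ to $S^2$ with smooth data of small critical Besov norm are globally regular. The proof works directly with the first order equation, and only needs the data to be small in $\dot H^2$.
\end{abstract}

\maketitle

\section{Introduction}

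Write $\Lambda=(-\triangle)^{\frac12}$, with the convention that $\Lambda$ annihilates constants. A \emph{half-wave map} is a map $u:\R^{n+1}\to S^2\subset\R^3$ which tends to a fixed point $p\in S^2$ at spatial infinity and solves
\begin{equation}\label{eq:hwm}
u_t=u\times\Lambda u .
\end{equation}
We refer to \cite{KS}, \cite{LS} for the origins of this model. It has the algebraic form of the Schr\"odinger maps equation $u_t=u\times\triangle u$, and the scaling of wave maps, with critical space $\dot H^{\frac n2}$.

The small data theory has so far been built on the analogy with wave maps. Krieger and Sire \cite{KS} differentiated \eqref{eq:hwm} in time, which gives the wave maps equation with additional non-local source terms, and deduced global regularity for small critical Besov data when $n\ge5$. Kiesenhofer and Krieger \cite{KK} reached $n=4$ by a finer trilinear analysis of these terms. The Besov norm was replaced by the $\dot H^{\frac n2}$ norm by Liu \cite{Liu} for $n\geq5$, using Tao's renormalisation \cite{Tao}, and by Reyes Farina and Schikorra \cite{RS} for $n\ge4$, using Uhlenbeck's non-abelian Coulomb gauge. Marsden \cite{Mar} treated $n=3$ for data with angular regularity and weighted decay. All of these proofs pass through the second order equation.

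Here we follow the analogy with Schr\"odinger maps instead, and obtain a short proof of the following result.

\begin{thm}\label{thm:Main}
There is $\epsilon>0$ with the following property. Let $u_0:\R^4\to S^2$ be smooth, equal to a constant $p$ outside a compact set, and such that $\|\nabla^2u_0\|_{L^2}<\epsilon$. Then \eqref{eq:hwm} has a global smooth solution with $u(0,\cdot)=u_0$. In particular, this is the case if
\[
\|u_0\|_{\dot B^{2,1}_2}=\sum_{k\in\Z}2^{2k}\|P_ku_0\|_{L^2}
\]
is sufficiently small.
\end{thm}

\begin{rem}
The last assertion is \cite[Theorem 1.1]{KK}, and global existence for small $\dot H^2$ data is due to \cite{RS}. Our contribution is the proof. We do not discuss the supplementary Besov bounds and the scattering statement of \cite[Proposition 4.1]{KK}.
\end{rem}

We shall express the derivatives of $u$ in a Coulomb frame $e=e_1+ie_2$ of $u^*TS^2$. The gauge group is abelian, so this frame is found by solving one linear Poisson equation. The theorem then follows from the Strichartz estimate and a single fixed-time inequality,
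\begin{equation}\label{eq:intro}
\big\|(\partial_t-i\Lambda)(e\cdot\partial^\alpha u)\big\|_{L^2}\lesssim\|\nabla u\|_{L^{8,2}}^2\|\nabla^{|\alpha|}u\|_{L^2},\qquad|\alpha|=2,4.
\end{equation}
We need no $X^{s,b}$ spaces or null forms, and no case analysis of trilinear frequency interactions. Nor do we have to recover \eqref{eq:hwm} from a wave equation at the end.

The main obstacle to \eqref{eq:intro} is that the Coulomb condition controls the local quantity $e_1\cdot\nabla e_2$, whereas the equation involves the non-local operator $e_1\cdot[\Lambda,e_2]$. Lemma~\ref{lem:comm} bounds the second by the first, up to a quadratic error. The reason is that $\nabla$ and $[\Lambda,\cdot\,]$ obey the same Leibniz rule.

Several ingredients are borrowed. The use of the Coulomb gauge together with the norm $L^2_tL^{8,2}_x$, which places the connection in $L^1_tL^\infty_x$, is the method of Shatah and Struwe \cite{SS} for wave maps. The passage to complex scalar unknowns is standard for Schr\"odinger maps \cite{CSU}, \cite{BIK}. Dughayshim and Schikorra \cite{DS} have recently used the same frame for the flows $u_t=-u\times(-\triangle)^su$ with $\frac12<s<1$ and $n\geq5$, in combination with local smoothing spaces. The quadratic nature of $u\cdot\Lambda u$ is familiar from half-harmonic maps \cite{DR}, \cite{LS}, and the constraint $u\cdot u=1$ also supplies the extra factor in \cite{KS}, \cite{KK}. Finally, the proof of Lemma~\ref{lem:comm} uses a paraproduct \cite{Bony} as an approximate primitive of the connection, in the spirit of \cite{Tao}.

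\section{Technical preliminaries}

We write $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$ for the Lebesgue and Lorentz norms on $\R^4$, and recall that $L^{8,2}\subset L^8$. We put $H^\infty=\bigcap_mH^m$. The symbols $\nabla$ and $\partial^\alpha$ denote spatial derivatives, $\partial_0=\partial_t$, and the dot product is extended bilinearly to $\C^3$. With the usual Littlewood-Paley multipliers $P_k$, $k\in\Z$, we set
\[
f_k=P_kf,\qquad\|f\|_B^2=\sum_{k\in\Z}2^k\|f_k\|_\infty^2 .
\]
We use freely the Sobolev and Gagliardo-Nirenberg inequalities, in particular $\|f\|_4\lesssim\|\nabla f\|_2$, and the boundedness of the Riesz transforms on $L^q$, $1<q<\infty$, and on $L^{8,2}$. We also need the following classical facts.

\smallskip
\emph{Calder\'on's commutator estimate} \cite[Theorem 1]{Cal}. The operator
\[
[\Lambda,g]f(x)=\Lambda(gf)(x)-g(x)\Lambda f(x)=c\ \mathrm{p.v.}\!\int\frac{g(x)-g(y)}{|x-y|^5}f(y)\,dy
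\]
satisfies
\begin{equation}\label{eq:cal}
\|[\Lambda,g]f\|_s\lesssim\|\nabla g\|_r\|f\|_q,\qquad\frac1s=\frac1r+\frac1q,\quad1<q,s<\infty,\quad1<r\le\infty .
\end{equation}

\smallskip
\emph{Fractional integration.} The kernel of $\Lambda^{-1}$ is $c|x|^{-3}\in L^{\frac43,\infty}$. The H\"older and Young inequalities in Lorentz spaces \cite{ON}, with the product placed in $L^{4,1}$ and $L^{\frac83,2}$ respectively, give
\begin{equation}\label{eq:lor}
\|\Lambda^{-1}(fg)\|_\infty\lesssim\|f\|_{8,2}\|g\|_{8,2},\qquad\|\Lambda^{-1}(fg)\|_{8,2}\lesssim\|f\|_4\|g\|_{8,2}.
\end{equation}

\smallskip
\emph{Besov embeddings.} Bernstein's inequality and real interpolation \cite{BL} give
\begin{equation}\label{eq:emb}
\sum_k2^{-k}\|f_k\|_\infty^2\lesssim\|f\|_{8,2}^2\lesssim\sum_k2^{\frac k3}\|f_k\|_6^2 .
\end{equation}
Here one uses $L^{8,2}=(L^4,L^\infty)_{\frac12,2}$ on the left and $L^{8,2}=(L^6,L^\infty)_{\frac14,2}$ on the right. By the description of Besov norms through differences \cite[Theorem 2.36]{BCD} and the left inequality, any bounded $g$ with $\nabla g\in H^\infty$ satisfies
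\begin{equation}\label{eq:B}
\int_{\R^4}\|g(\cdot+y)-g\|_\infty^2\,\frac{dy}{|y|^5}\lesssim\|g\|_B^2\lesssim\|\nabla g\|_{8,2}^2 .
\end{equation}

\smallskip
\emph{The Strichartz estimate.} By \cite{KT} we have $\|\exp(it\Lambda)f_k\|_{L^2_tL^6_x}\lesssim2^{\frac{5k}6}\|f_k\|_2$. We square-sum in $k$, use the right inequality in \eqref{eq:emb}, and apply Duhamel's formula. Together with the unitarity of $\exp(it\Lambda)$, this gives on any interval $[0,T]$, uniformly in $T$,
\begin{equation}\label{eq:str}
\|\psi\|_{L^\infty_tL^2_x}+\|\Lambda^{-1}\psi\|_{L^2_tL^{8,2}_x}\lesssim\|\psi(0)\|_2+\|(\partial_t-i\Lambda)\psi\|_{L^1_tL^2_x}.
\end{equation}

\section{The main estimates}

Call an $S^2$-valued solution of \eqref{eq:hwm} on a time interval $I$ \emph{regular} if $u-p\in C^\infty(I;H^m)$ for every $m$. For such a solution we write
\[
N(t)=\|\nabla u(t)\|_{8,2},
\]
which is finite and continuous in $t$. The theorem rests on the following a priori bounds.

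\begin{prop}\label{prop:main}
There is $\delta\in(0,1]$ with the following property. Let $u$ be a regular solution on $[0,T]$ whose datum $u_0$ equals $p$ outside a compact set, and assume that $\|\nabla^2u(t)\|_2\le\delta$ for $0\le t\le T$. Then, with absolute implied constants,
\begin{align}
\|\nabla^mu(t)\|_2&\lesssim\|\nabla^mu_0\|_2+\int_0^tN^2\|\nabla^mu\|_2\,dt',\qquad m=2,4,\quad0\le t\le T,\label{eq:main1}\\
\|N\|_{L^2(0,T)}&\lesssim\|\nabla^2u_0\|_2+\int_0^TN^2\|\nabla^2u\|_2\,dt'.\label{eq:main2}
\end{align}
\end{prop}

We prove this by means of three lemmas. The first is a general refinement of \eqref{eq:cal}.

\begin{lem}\label{lem:comm}
Let $g,h:\R^4\to\C^3$ be bounded, with $\nabla g,\nabla h\in H^\infty$. Then for scalar $f\in H^1$,
\[
\big\|g\cdot[\Lambda,h]f\big\|_2\lesssim\Big(\max_{1\le j\le4}\|g\cdot\partial_jh\|_\infty+\|g\|_B\|h\|_B\Big)\|f\|_2 .
\]
\end{lem}

\begin{proof}
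Bernstein's inequality gives $\|g_k\|_\infty\lesssim2^k\|\nabla g_k\|_2$. Hence $\sum_kg_k$ converges absolutely in $W^{1,\infty}$, and it differs from $g$ by a constant. The same holds for $h$. Put
\[
g_{\ge k}=\sum_{l\ge k}g_l,\qquad g_{<k}=g-g_{\ge k},\qquad\theta=\sum_kg_{<k}\cdot h_k .
\]
The last series also converges absolutely in $W^{1,\infty}$.

Let $L$ be one of $\partial_1,\dots,\partial_4,\Lambda$, and regard functions as multiplication operators. In each case $\|[L,\phi]\|_{L^2\to L^2}\lesssim\|\nabla\phi\|_\infty$, trivially or by \eqref{eq:cal}. The Leibniz rule $[L,\phi_1\phi_2]=[L,\phi_1]\phi_2+\phi_1[L,\phi_2]$ gives
\[
g\cdot[L,h]-[L,\theta]=\sum_k\big(g_{\ge k}\cdot[L,h_k]-[L,g_{<k}]\cdot h_k\big).
\]
Therefore
\begin{equation}\label{eq:primitive}
\big\|g\cdot[L,h]-[L,\theta]\big\|_{L^2\to L^2}\lesssim\sum_{k,l}2^{\min(k,l)}\|g_l\|_\infty\|h_k\|_\infty\lesssim\|g\|_B\|h\|_B,
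\end{equation}
by Schur's test and $2^{\min(k,l)}=2^{-\frac{|k-l|}2}2^{\frac k2}2^{\frac l2}$.

For $L=\partial_j$, the left side of \eqref{eq:primitive} equals $\|g\cdot\partial_jh-\partial_j\theta\|_\infty$. It follows that
\[
\|[\Lambda,\theta]\|_{L^2\to L^2}\lesssim\|\nabla\theta\|_\infty\lesssim\max_j\|g\cdot\partial_jh\|_\infty+\|g\|_B\|h\|_B .
\]
Now apply \eqref{eq:primitive} with $L=\Lambda$.
\end{proof}

For the rest of this section $u$ is as in Proposition~\ref{prop:main}, so that $\|\nabla u\|_4\lesssim\delta\le1$. By a \emph{frame} we mean a smooth map $e=e_1+ie_2$ such that $e_1$, $e_2$ and $e_3:=u$ form a positively oriented orthonormal basis of $\R^3$ at each point. Its connection is $A_\mu=e_1\cdot\partial_\mu e_2$, $0\le\mu\le4$. Expanding in this basis, we find
\begin{gather}
\partial_\mu e=iA_\mu e-(e\cdot\partial_\mu u)u,\qquad\partial_\nu A_\mu-\partial_\mu A_\nu=u\cdot(\partial_\nu u\times\partial_\mu u),\label{eq:frame}\\
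e\cdot(v\times w)=i\big[(u\cdot v)(e\cdot w)-(e\cdot v)(u\cdot w)\big],\qquad v,w\in\R^3.\label{eq:cross}
\end{gather}

\begin{lem}\label{lem:frame}
There is a frame on $[0,T]\times\R^4$, with bounded derivatives of all orders, such that at each time $\nabla e\in H^\infty$ and
\begin{equation}\label{eq:A}
\|A\|_\infty\lesssim N^2,\qquad\|A\|_{8,2}+\|e\|_B\lesssim N .
\end{equation}
\end{lem}

\begin{proof}
Since $\R^4$ is contractible, there is a frame at $t=0$. The exterior of a large ball is simply connected, and $u_0=p$ on it. There the frame is therefore $\exp(i\phi)$ times a constant vector, with $\phi$ smooth and real. Enlarging the ball, we extend $\phi$ smoothly to $\R^4$ and multiply the frame by $\exp(-i\phi)$. This makes it constant outside a compact set.

We extend this frame to $[0,T]$ by solving the linear ODE $\partial_t\tilde e=\tilde e\times\Lambda u$. Its flow consists of rotations and $u$ is one of its solutions, so $\tilde e$ is a frame. Solving the ODE in the spaces $\C^3+H^m$, we see that $\nabla\tilde e$ and the connection $\tilde A$ of $\tilde e$ belong to $C^\infty([0,T];H^m)$ for every $m$.

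Now put
\[
\omega=\sum_{j=1}^4\triangle^{-1}\partial_j\tilde A_j,\qquad e=\exp(-i\omega)\tilde e .
\]
By Sobolev's inequality, $\omega$ and all its derivatives lie in $C([0,T];L^4\cap L^\infty)$. Moreover $\nabla\omega\in H^\infty$, so $e$ has the stated regularity. Its connection $A_\mu=\tilde A_\mu-\partial_\mu\omega$ lies in $L^4$ and satisfies $\sum_{j=1}^4\partial_jA_j=0$. By \eqref{eq:frame},
\[
\triangle A_\mu=\sum_{j=1}^4\partial_j\big(u\cdot(\partial_ju\times\partial_\mu u)\big),\qquad0\le\mu\le4 .
\]
Harmonic functions in $L^4$ vanish, and the kernel of $\triangle^{-1}\partial_j$ is $O(|x|^{-3})$. Hence
\[
|A_\mu|\lesssim\Lambda^{-1}\big(|\nabla u|\,|\partial_\mu u|\big).
\]
Since $|u_t|\le|\Lambda u|$, we have $\|\partial_\mu u\|_{8,2}\lesssim N$ for all $\mu$, and \eqref{eq:lor} gives both bounds for $A$. Finally $|\nabla e|\lesssim|A|+|\nabla u|$ by \eqref{eq:frame}, so $\|e\|_B\lesssim N$ by \eqref{eq:B}.
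\end{proof}

We fix this frame and set $\psi_\alpha=e\cdot\partial^\alpha u$, which represents the tangential part of $\partial^\alpha u$. The normal part is quadratic. Indeed, differentiating $u\cdot u=1$ gives
\begin{equation}\label{eq:normal}
u\cdot\partial^\beta u=-\frac12\sum_{\substack{\kappa+\lambda=\beta\\ \kappa,\lambda\ne0}}\binom\beta\kappa\,\partial^\kappa u\cdot\partial^\lambda u,\qquad\beta\ne0 .
\end{equation}
We can now prove \eqref{eq:intro}.

\begin{lem}\label{lem:eq}
If $|\alpha|=m\in\{2,4\}$, then at each time
\[
\|(\partial_t-i\Lambda)\psi_\alpha\|_2\lesssim N^2\|\nabla^mu\|_2 .
\]
\end{lem}

\begin{proof}
Write $\partial^\alpha u=\sum_{l=1}^3w_le_l$, so that $\psi_\alpha=w_1+iw_2$ and $w_3=u\cdot\partial^\alpha u$. By \eqref{eq:hwm} and \eqref{eq:cross} we have $e\cdot u_t=ie\cdot\Lambda u$, and so \eqref{eq:frame} gives
\[
e_t\cdot\partial^\alpha u=iA_0\psi_\alpha-iw_3\,(e\cdot\Lambda u).
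\]
Applying $\partial^\alpha$ to \eqref{eq:hwm} and using \eqref{eq:cross} again,
\[
e\cdot\partial^\alpha u_t=i\sum_{\beta+\gamma=\alpha}\binom\alpha\beta Q_{\beta\gamma},\qquad Q_{\beta\gamma}=(u\cdot\partial^\beta u)(e\cdot\Lambda\partial^\gamma u)-(e\cdot\partial^\beta u)(u\cdot\Lambda\partial^\gamma u).
\]
The two extreme terms of this sum are
\[
Q_{0\alpha}=e\cdot\Lambda\partial^\alpha u=\Lambda\psi_\alpha+\sum_{l=1}^3e\cdot[\Lambda,e_l]w_l,\qquad Q_{\alpha0}=w_3\,(e\cdot\Lambda u)-(u\cdot\Lambda u)\psi_\alpha .
\]
Adding up, we obtain
\begin{equation}\label{eq:psi}
-i(\partial_t-i\Lambda)\psi_\alpha=(A_0-u\cdot\Lambda u)\psi_\alpha+\sum_{l=1}^3e\cdot[\Lambda,e_l]w_l+\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}\binom\alpha\beta Q_{\beta\gamma}.
\end{equation}
There are three kinds of terms on the right.

\smallskip
\emph{(i): The potential.} Since $|u|=1$, the singular integral formula for $\Lambda$ gives
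\[
(u\cdot\Lambda u)(x)=c\int\frac{1-u(x)\cdot u(x+y)}{|y|^5}\,dy=\frac c2\int\frac{|u(x+y)-u(x)|^2}{|y|^5}\,dy .
\]
Thus $\|A_0-u\cdot\Lambda u\|_\infty\lesssim N^2$ by \eqref{eq:B} and \eqref{eq:A}, which suffices.

\smallskip
\emph{(ii): The commutators with $l=1,2$.} Here $|e\cdot\partial_je_l|=|A_j|$. Lemma~\ref{lem:comm} and \eqref{eq:A} give
\[
\|e\cdot[\Lambda,e_l]w_l\|_2\lesssim\big(\|A\|_\infty+\|e\|_B^2\big)\|w_l\|_2\lesssim N^2\|\nabla^mu\|_2 .
\]

\smallskip
\emph{(iii): The remaining terms.} By \eqref{eq:normal}, these are cubic in the derivatives of $u$. Choose the exponents
\[
r_1=6\quad\text{if }m=2,\qquad(r_1,r_2,r_3)=\big(8,\tfrac{16}3,4\big)\quad\text{if }m=4,
\]
and put $M_a=\|\nabla^au\|_{r_a}$ for $1\le a\le m-1$. If $a,b,c\ge1$ and $a+b+c=m+1$, then
\begin{equation}\label{eq:cubic}
\frac1{r_a}+\frac1{r_b}+\frac1{r_c}=\frac12,\qquad M_aM_bM_c\lesssim\|\nabla u\|_8^2\|\nabla^{m-1}u\|_4\lesssim N^2\|\nabla^mu\|_2 .
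\end{equation}
Indeed, up to order the triples are $(1,1,1)$, $(1,1,3)$ and $(1,2,2)$. For the first we use H\"older's inequality, the second is immediate, and for the third we use the Gagliardo-Nirenberg inequality $\|\nabla^2u\|_{16/3}^2\lesssim\|\nabla u\|_8\|\nabla^3u\|_4$.

For $1\le a\le m-1$ let $\frac1{s_a}=\frac12-\frac1{r_a}$, and let $K_a$ be the sum of $M_bM_c$ over $b,c\geq1$ with $b+c=m+1-a$. We claim that
\begin{equation}\label{eq:quad}
\|u\cdot\partial^\beta u\|_{s_a}\lesssim K_a\quad\text{if }|\beta|=m+1-a,\qquad\|u\cdot\Lambda\partial^\gamma u\|_{s_a}\lesssim K_a\quad\text{if }|\gamma|=m-a .
\end{equation}
The first bound follows from \eqref{eq:normal} and H\"older's inequality. For the second, we write $u\cdot\Lambda\partial^\gamma u=\Lambda(u\cdot\partial^\gamma u)-[\Lambda,u]\cdot\partial^\gamma u$. Then \eqref{eq:cal} and the gradient of \eqref{eq:normal} give
\[
\|u\cdot\Lambda\partial^\gamma u\|_{s_a}\lesssim\|\nabla(u\cdot\partial^\gamma u)\|_{s_a}+M_1M_{m-a}\lesssim K_a .
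\]

By \eqref{eq:cubic}, it remains to bound each term in $L^2$ by some $M_aK_a$. For the commutator with $l=3$, \eqref{eq:cal} and \eqref{eq:quad} give
\[
\|e\cdot[\Lambda,u]w_3\|_2\lesssim M_1\|u\cdot\partial^\alpha u\|_{s_1}\lesssim M_1K_1 .
\]
Now let $\beta,\gamma\neq0$. The first product in $Q_{\beta\gamma}$ vanishes if $|\beta|=1$. Otherwise $a=|\gamma|+1\le m-1$, and its norm is
\[
\lesssim\|u\cdot\partial^\beta u\|_{s_a}\|\Lambda\partial^\gamma u\|_{r_a}\lesssim K_aM_a .
\]
For the second product we take $a=|\beta|$, and its norm is $\lesssim\|\partial^\beta u\|_{r_a}\|u\cdot\Lambda\partial^\gamma u\|_{s_a}\lesssim M_aK_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have $|\psi_\alpha|\le|\partial^\alpha u|$. In view of Lemma~\ref{lem:eq} and \eqref{eq:str}, it is therefore enough to show that for small $\delta$, at each time,
\begin{equation}\label{eq:compare}
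\|\nabla^mu\|_2\lesssim\sum_{|\alpha|=m}\|\psi_\alpha\|_2\quad(m=2,4),\qquad N\lesssim\sum_{|\alpha|=2}\|\Lambda^{-1}\psi_\alpha\|_{8,2}.
\end{equation}
For the first bound, note that $|\partial^\alpha u|^2=|\psi_\alpha|^2+|u\cdot\partial^\alpha u|^2$. By \eqref{eq:normal}, Sobolev's inequality and $\|\nabla^3u\|_2^2\lesssim\|\nabla^2u\|_2\|\nabla^4u\|_2$,
\[
\|u\cdot\partial^\alpha u\|_2\lesssim\sum_{a=1}^{m-1}\|\nabla^au\|_4\|\nabla^{m-a}u\|_4\lesssim\|\nabla^2u\|_2\|\nabla^mu\|_2\le\delta\|\nabla^mu\|_2,
\]
and this can be absorbed.

For the second bound, let $\phi_j=e\cdot\partial_ju$. Since $u\cdot\partial_ju=0$, we have $|\phi_j|=|\partial_ju|$, and \eqref{eq:frame} gives $\partial_k\phi_j=e\cdot\partial_k\partial_ju+iA_k\phi_j$. Using the Riesz transforms and \eqref{eq:lor},
\[
N\lesssim\sum_{j,k=1}^4\|\Lambda^{-1}\partial_k\phi_j\|_{8,2}\lesssim\sum_{|\alpha|=2}\|\Lambda^{-1}\psi_\alpha\|_{8,2}+\|\nabla u\|_4\|A\|_{8,2}.
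\]
The last term is $O(\delta N)$ by \eqref{eq:A}, and can be absorbed as well.
\end{proof}

\section{The local solution}

Regular solutions exist for a short time by the classical energy method, with no smallness assumption. We include the argument.

\begin{prop}\label{prop:local}
Let $u_0:\R^4\to S^2$ with $u_0-p\in H^\infty$. Then \eqref{eq:hwm} has a regular solution with datum $u_0$ on an interval $[-T,T]$, where $T>0$ depends only on an upper bound for $\|u_0-p\|_{H^4}$. On any interval, a regular solution is determined by its value at one time, and $\|u(t)-p\|_2$ is constant.
\end{prop}

\begin{proof}
Let $v$ be a bounded Lipschitz vector field and $f\in H^1(\R^4;\R^3)$. The operator $v\times$ is antisymmetric and $\Lambda$ is symmetric, so \eqref{eq:cal} gives
\begin{equation}\label{eq:sym}
2\,|\langle f,v\times\Lambda f\rangle|=|\langle f,[\Lambda,v\times]f\rangle|\lesssim\|\nabla v\|_\infty\|f\|_2^2 .
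\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\langle f,(p+f)\times\Lambda f\rangle=\langle f,p\times\Lambda f\rangle=0 .
\end{equation}

For $R\geq1$ let $J_R$ be the orthogonal projection onto the frequencies $|\xi|\le R$. Let $w=w^R$ solve
\[
w_t=J_R\big((p+w)\times\Lambda w\big),\qquad w(0)=J_R(u_0-p).
\]
This is an ODE in $J_RL^2$ with locally Lipschitz right side. By \eqref{eq:mass} it conserves $\|w\|_2$, so $w$ exists for all time. For $1\le|\alpha|\le m$,
\[
\frac12\frac d{dt}\|\partial^\alpha w\|_2^2=\big\langle\partial^\alpha w,(p+w)\times\Lambda\partial^\alpha w\big\rangle+\big\langle\partial^\alpha w,\partial^\alpha(w\times\Lambda w)-w\times\partial^\alpha\Lambda w\big\rangle .
\]
We bound the first term by \eqref{eq:sym}, and the second by Moser's inequality \cite[Lemma 3.4]{MB},
\[
\|\partial^\alpha(fg)-f\partial^\alpha g\|_2\lesssim_m\|\nabla f\|_\infty\|g\|_{H^{m-1}}+\|f\|_{H^m}\|g\|_\infty .
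\]
Since $\|\nabla w\|_\infty+\|\Lambda w\|_\infty\lesssim\|w\|_{H^4}$, we get
\[
\Big|\frac d{dt}\|w\|_{H^m}^2\Big|\lesssim_m\|w\|_{H^4}\|w\|_{H^m}^2 .
\]
The case $m=4$ bounds $\|w\|_{H^4}$ on an interval $[-T,T]$ as in the statement, uniformly in $R$. Gronwall's inequality then bounds every $H^m$ norm on the same interval.

It follows that $u^R=p+w^R$ solves \eqref{eq:hwm} on $[-T,T]$ up to an error $O(R^{-1})$ in $L^2$. For $R'>R$ the difference $z=u^R-u^{R'}$ thus satisfies
\[
z_t=u^R\times\Lambda z+z\times\Lambda u^{R'}+O_{L^2}(R^{-1}),\qquad\|z(0)\|_2=O(R^{-1}).
\]
By \eqref{eq:sym} we have $\big|\frac d{dt}\|z\|_2^2\big|\lesssim_{u_0}\|z\|_2^2+R^{-2}$. Hence $w^R$ converges as $R\to\infty$ in $C([-T,T];L^2)$, and by interpolation in $C([-T,T];H^m)$ for every $m$. The limit $u$ of $u^R$ solves \eqref{eq:hwm}. The equation then gives smoothness in time, as well as $\partial_t|u|^2=0$, so $u$ is regular. The same difference estimate, without the error terms, proves uniqueness, and \eqref{eq:mass} gives the conservation law.
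\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

Let $\eta=\|\nabla^2u_0\|_2<\epsilon$. We may assume $\eta>0$, since otherwise $u_0\equiv p$. Let $u$ be the maximal regular solution given by Proposition~\ref{prop:local}, and let $T_*$ be its forward time of existence. Since $-u(-t,x)$ also solves \eqref{eq:hwm}, and $-u_0$ satisfies our hypotheses, it suffices to prove $T_*=\infty$.

For $0\le T<T_*$ put
\[
X(T)=\sup_{0\le t\le T}\|\nabla^2u(t)\|_2+\|N\|_{L^2(0,T)} .
\]
This function is continuous, and $X(0)=\eta$. By Proposition~\ref{prop:main} with $m=2$, there is an absolute constant $C\ge1$ such that
\[
X(T)\le C\big(\eta+X(T)^3\big)\qquad\text{whenever }X(T)\le\delta .
\]
Choose $\epsilon$ so that $2C\epsilon\le\delta$ and $8C^3\epsilon^2<1$. Then $X$ cannot take the value $2C\eta$, and hence $X(T)<2C\eta\le\delta$ for all $T<T_*$.

We may therefore apply \eqref{eq:main1} with $m=4$ on every $[0,T]\subset[0,T_*)$. As $\int_0^{T_*}N^2\,dt\le\delta^2\le1$, Gronwall's inequality yields
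\[
\sup_{0\le t<T_*}\|\nabla^4u(t)\|_2\lesssim\|\nabla^4u_0\|_2 .
\]
Together with the conservation of $\|u(t)-p\|_2$, this bounds $\|u(t)-p\|_{H^4}$ on $[0,T_*)$. If $T_*$ were finite, Proposition~\ref{prop:local} applied at a time close to $T_*$ would continue $u$ beyond $T_*$. Thus $u$ is a global regular solution, and in particular it is smooth on $\R^{4+1}$.

The last assertion of the theorem follows from
\[
\|\nabla^2u_0\|_2\le\sum_k\|\nabla^2P_ku_0\|_2\lesssim\|u_0\|_{\dot B^{2,1}_2}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BIK} I. Bejenaru, A. D. Ionescu and C. E. Kenig, \emph{Global existence and uniqueness of Schr\"odinger maps in dimensions $d\ge4$}, Adv. Math. 215 (2007), 263--291.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

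\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{Cal} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

\bibitem{CSU} N.-H. Chang, J. Shatah and K. Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. 53 (2000), 590--602.

\bibitem{DR} F. Da Lio and T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DS} A. Dughayshim and A. Schikorra, \emph{Global existence of the $s$-Schr\"odinger maps in $n\ge5$}, arXiv:2610.17668.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KK} A. Kiesenhofer and J. Krieger, \emph{Small data global regularity for half-wave maps in $n=4$ dimensions}, arXiv:1904.12709.

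\bibitem{KS} J. Krieger and Y. Sire, \emph{Small data global regularity for half-wave maps}, Anal. PDE 11 (2018), 661--682.

\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{On energy-critical half-wave maps into $\mathbb S^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{Liu} Y. Liu, \emph{Global well-posedness for half-wave maps with $S^2$ and $\mathbb H^2$ targets for small smooth initial data}, arXiv:2109.13657.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Mar} K. Marsden, \emph{Global solutions to the 3D half-wave maps equation with angular regularity}, arXiv:2403.14567.

\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{RS} S. Reyes Farina and A. Schikorra, \emph{On wave systems with antisymmetric potential in dimension $d\ge4$ and well-posedness for (half-)wave maps}, arXiv:2404.19421.

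\bibitem{SS} J. Shatah and M. Struwe, \emph{The Cauchy problem for wave maps}, Int. Math. Res. Not. 2002, no. 11, 555--571.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. 2001, no. 6, 299--328.

\end{thebibliography}

\end{document}
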